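\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\p}{\mathfrak p}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\Ph}{\widehat P}
\newcommand{\Psh}{\widehat\Psi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\head}[1]{\begin{center}\textbf{#1}\end{center}}
\newcommand{\item@}{}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\begin{center}
{\large\bf A Short Proof of the Tracy--Widom Formula\\[.5ex]
for ASEP with an Open Boundary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{I. Introduction}

In \cite{TW1} Tracy and Widom studied the asymmetric simple exclusion process (ASEP) on $\Z^+=\{0,1,2,\ldots\}$. A particle attempts jumps to the right at rate $p$ and to the left at rate $q=1-p$, and an attempt fails if its target is occupied or is $-1$. Nothing enters or leaves, so we call this process \emph{closed}. A configuration is a finite set $\bx\subset\Z^+$ of occupied sites. We write $\X$ for the set of configurations, $\X_n$ for those with $n$ particles, and $\p(\bx,\by;t)$ for the probability that the closed process goes from $\by$ to $\bx$ in time $t$. Integral formulas for it are the subject of \cite{TW1}.

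In \cite{TW2} they attached a reservoir, which fills site $0$ at rate $\alpha$ when it is empty and empties it at rate $\beta$ when it is occupied. This is the \emph{open} process. Their main result, Theorem 1 below, gives the Laplace transform of its distribution in terms of the Laplace transform of $\p$. Theorem 2 is the analogue for correlations in the symmetric process (SSEP). For contour integral formulas found later in the case $\beta=0$, see \cite{GMRW,GGGMW}.

The derivation in \cite{TW2} starts from the master equations of the two processes, converts the second to an integral equation, and solves that by the Laplace transform. It can be abbreviated by the perturbation theory of semigroups \cite{P}, but one then still needs the two generators, which are unbounded, and their Kolmogorov equations. For Theorem 2 there is also a case-by-case computation of the generator on products of occupation variables.

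Here we give a proof with no generator and no differential or integral equation. We let the reservoir act when a Poisson clock rings, and sum over the number of rings. The Laplace transform is then a geometric series, and one line of algebra puts its sum in the required form. The same series gives both theorems. It also shows that the inverse operators exist throughout the half-planes $\re s>\alpha$ and $\re s>0$ respectively, whereas in \cite{TW2} $\re s$ is taken sufficiently large.

The tools are standard, and only their use for these formulas is claimed here. A clock whose rings may have no effect is Jensen's uniformization \cite{J}. Adding jumps to a Markov process is studied in \cite{B}, and decomposing at Poisson times is familiar from stochastic resetting \cite{EMS}. The closest general statement we know is the renewal equation in \cite[Section 2]{L}, of which our lemma is the iterated and transformed version. For SSEP we use the stirring construction \cite{H} and the self-duality \cite{S} that it explains; for a graphical construction with reservoirs see, for example, \cite{ELX}. The proofs below do not depend on any theorem from these papers.

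\head{II. Statement of results}

Operators are matrices indexed by $\X$, integrals are taken entry by entry, and a hat denotes the Laplace transform in $t$. Let $\p(t)$ be the matrix with entries $\p(\bx,\by;t)$. Its columns sum to one, and $\p(t)\,\p(u)=\p(t+u)$. We set
\[L(s)=\int_0^\infty e^{-st}\,\p(t)\,dt\qquad(\re s>0),\]
and define $\delta$, $A$, $B$ by
\[(\delta F)(\bx)=\mathbf 1_{0\in\bx}\,F(\bx),\quad
(AF)(\bx)=\mathbf 1_{0\in\bx}\,F(\bx\setminus\{0\}),\quad
(BF)(\bx)=\mathbf 1_{0\notin\bx}\,F(\bx\cup\{0\}).\]
With respect to $\X=\bigcup_{n\ge0}\X_n$, the matrices $L(s)$ and $\delta$ are block diagonal, $A$ is subdiagonal and $B$ is superdiagonal. They are the matrices of the same names in \cite{TW2}. A subscript $n$ denotes the $n$th block of a vector, or the nontrivial block in the $n$th row of one of these matrices.

The rates $\alpha,\beta\ge0$ are arbitrary, and we write
\[\gamma=\alpha+\beta,\qquad V=(\alpha-\beta)\,\delta+\alpha A+\beta B.\]
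Let $P(t)\in\ell^1(\X)$ be the distribution of the open process at time $t$, with any initial distribution $P(0)$ on $\X$.

\stmt{Theorem 1.} For $\re s>\alpha$ the operator $I-L(s)V$ is invertible on $\ell^1(\X)$, and
\[\Ph(s-\alpha)=\big(I-L(s)\,V\big)^{-1}L(s)\,P(0).\]

\stmt{Corollary 1.1.} For $\re s>\alpha$ the inverse $M(s)=(I-(\alpha-\beta)L(s)\delta)^{-1}$ exists, and with $\Ph_{-1}=0$,
\[\Ph_n(s-\alpha)=M_n(s)L_n(s)\Big(P_n(0)+\alpha A_n\Ph_{n-1}(s-\alpha)+\beta B_n\Ph_{n+1}(s-\alpha)\Big).\]

If there are $m$ particles initially, then $\Ph_n=0$ for $n<m$ when $\beta=0$, and for $n>m$ when $\alpha=0$. So this contains the recursions in Corollaries 1.1 and 1.2 of \cite{TW2}.

\stmt{Remark 1.1.} When $\alpha>0$ the half-plane cannot be enlarged, since $I-L(\alpha)V$ is not invertible.

\medskip

For SSEP ($p=q$) we allow any initial distribution, with finitely or infinitely many particles. Let $\Psi(\bx;t)$ be the probability that all sites of $\bx\in\X$ are occupied at time $t$. Thus $\Psi(t)\in\ell^\infty(\X)$, and $\Psi(\emptyset;t)=1$.

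\stmt{Theorem 2.} For $\re s>0$ the operator $I+L(s)(\gamma\delta-\alpha A)$ is invertible on $\ell^\infty(\X)$, and
\[\Psh(s)=\big(I+L(s)\,(\gamma\delta-\alpha A)\big)^{-1}L(s)\,\Psi(0).\]

\stmt{Corollary 2.1.} For $\re s>0$ the inverse $M(s)=(I+\gamma L(s)\delta)^{-1}$ exists, and for $n>0$,
\[\Psh_n(s)=M_n(s)L_n(s)\Big(\Psi_n(0)+\alpha A_n\Psh_{n-1}(s)\Big).\]

\head{III. Proofs of the results}

When $\gamma=0$ the open and closed processes coincide and no clock is needed: in what follows take $R=I$.

\head{A. ASEP}

\noindent\textbf{Lemma.} Let $R$ be a matrix with nonnegative entries. Suppose that $R$ and all the $\p(u)$ have norm at most one on the same space, either $\ell^1(\X)$ or $\ell^\infty(\X)$. Let the rings of a Poisson clock of rate $\lambda\ge0$ cut $[0,t]$ into successive intervals of lengths $u_0,\ldots,u_k$, and let $T(t)$ be the expected value of
\[\p(u_k)\,R\,\cdots\,R\,\p(u_1)\,R\,\p(u_0).\]
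Then for $\re z>0$, with $K=L(z+\lambda)$,
\begin{equation}\label{series}
\widehat T(z)=\sum_{k\ge0}(\lambda KR)^kK=(I-\lambda KR)^{-1}K.
\end{equation}

\stmt{Proof}: The probability density for exactly $k$ rings in $[0,t]$, at given times, is $\lambda^ke^{-\lambda t}$. Multiply by $e^{-zt}$, and integrate over these times and over $t=u_0+\cdots+u_k$. The $u_i$ then range independently over $(0,\infty)$, with weight $\lambda^k\prod_ie^{-(z+\lambda)u_i}$, so the integral factors as $(\lambda KR)^kK$. The series converges because
\[\|\lambda KR\|\le\frac{\lambda}{\re z+\lambda}<1.\]
The same bound with $z$ replaced by $\re z$ justifies the interchanges of sums and integrals. \hfill$\square$

\medskip

If $R=I$ then $T(t)=\p(t)$, and the lemma gives the resolvent identity
\begin{equation}\label{idle}
L(s)=(I-\lambda K)^{-1}K,\qquad K=L(s+\lambda).
\end{equation}

\stmt{Proof of Theorem 1}: Run the closed process together with an independent clock of rate $\gamma$. At each ring make site $0$ occupied with probability $\alpha/\gamma$ and empty with probability $\beta/\gamma$, whatever it was before. An empty site $0$ is then filled at rate $\alpha$ and an occupied one is emptied at rate $\beta$, so this is the open process.

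The map $\by\mapsto\by\cup\{0\}$ has matrix $A+\delta$, and the map $\by\mapsto\by\setminus\{0\}$ has matrix $B+I-\delta$. So a ring acts on distributions by the stochastic matrix $R$, where
\begin{equation}\label{ring}
\gamma R=\alpha\,(A+\delta)+\beta\,(B+I-\delta)=\beta I+V.
\end{equation}
Thus $P(t)=T(t)P(0)$. By (\ref{series}) with $\lambda=\gamma$ and $z=s-\alpha$,
\[\Ph(s-\alpha)=(I-\beta K-KV)^{-1}K\,P(0),\qquad K=L(s+\beta).\]
By (\ref{idle}) with $\lambda=\beta$ we have $K=(I-\beta K)L(s)$, and so
\begin{equation}\label{factor}
I-\beta K-KV=(I-\beta K)\,(I-L(s)V).
\end{equation}
The left side and the first factor are invertible by the lemma, hence so is the second factor. Therefore
\[\Ph(s-\alpha)=(I-L(s)V)^{-1}(I-\beta K)^{-1}K\,P(0)=(I-L(s)V)^{-1}L(s)\,P(0).\tag*{$\square$}\]

\stmt{Corollary 1.1}: As in (\ref{factor}),
\[(I-\beta K)\,\big(I-(\alpha-\beta)L(s)\delta\big)=I-K\,\big(\alpha\delta+\beta(I-\delta)\big).\]
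The operator subtracted on the right has norm at most $\max(\alpha,\beta)/(\re s+\beta)<1$. So $M(s)$ exists, and it is block diagonal. Now take the $n$th block of the identity $(I-L(s)V)\,\Ph(s-\alpha)=L(s)P(0)$ and apply $M_n(s)$.

\stmt{Remark 1.1}: By (\ref{ring}) the columns of $V$ sum to $\alpha$, while those of $L(\alpha)$ sum to $1/\alpha$. So the entries of every vector in the range of $I-L(\alpha)V$ sum to zero.

\head{B. SSEP}

\noindent\textbf{Proof of Theorem 2}: Closed SSEP is obtained by exchanging the contents of sites $x$ and $x+1$ at rate $1/2$, independently for each $x\ge0$. In a time interval of length $u$, almost surely infinitely many bonds see no exchange, and these cut $\Z^+$ into finite pieces. So the exchanges compose to a random permutation $\pi$ of $\Z^+$, and
\[\p(\bx,\by;u)=\operatorname{Prob}(\pi\by=\bx)=\operatorname{Prob}(\pi^{-1}\bx=\by).\]
In particular the rows of $\p(u)$ sum to one, so it has norm one on $\ell^\infty(\X)$. The sites of $\bx$ are all occupied at the end of the interval exactly when those of $\pi^{-1}\bx$ were at its start, and $\pi$ is independent of the starting configuration. Hence the closed process takes $\Psi$ to $\p(u)\Psi$.

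Add the reservoir by the same clock as before. A ring leaves $\Psi(\bx)$ unchanged if $0\notin\bx$, and replaces it by $(\alpha/\gamma)\,\Psi(\bx\setminus\{0\})$ if $0\in\bx$. So it acts on $\Psi$ by the matrix $R$, where now
\[\gamma R=\gamma\,(I-\delta)+\alpha A=\gamma I+V',\qquad V'=\alpha A-\gamma\delta.\]
This $R$ has nonnegative entries and row sums at most one, and $\Psi(t)=T(t)\Psi(0)$. By (\ref{series}) with $\lambda=\gamma$ and $z=s$,
\[\Psh(s)=(I-\gamma K-KV')^{-1}K\,\Psi(0),\qquad K=L(s+\gamma).\]
By (\ref{idle}) with $\lambda=\gamma$,
\[I-\gamma K-KV'=(I-\gamma K)\,(I-L(s)V').\]
As before the last factor is invertible, and $\Psh(s)=(I-L(s)V')^{-1}L(s)\,\Psi(0)$. \hfill$\square$

\stmt{Corollary 2.1}: We have $(I-\gamma K)(I+\gamma L(s)\delta)=I-\gamma K(I-\delta)$, and $\|\gamma K(I-\delta)\|<1$. So $M(s)$ exists and is block diagonal. Take the $n$th block of $(I-L(s)V')\,\Psh(s)=L(s)\Psi(0)$ and apply $M_n(s)$.

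\begin{thebibliography}{99}

\bibitem{B} R.~F.~Bass, Adding and subtracting jumps from Markov processes, \emph{Trans. Amer. Math. Soc.} \textbf{255} (1979), 363--376.

\bibitem{ELX} C.~Erignoux, C.~Landim and T.~Xu, Stationary states of boundary driven exclusion processes with nonreversible boundary dynamics, arXiv:1711.06201.

\bibitem{EMS} M.~R.~Evans, S.~N.~Majumdar and G.~Schehr, Stochastic resetting and applications, arXiv:1910.07993.

\bibitem{GGGMW} A.~Garbali, C.~Gazi, J.~de Gier, W.~Mead and M.~Wheeler, On transition probabilities for the ASEP on the half-line, arXiv:2611.12258.

\bibitem{GMRW} J.~de Gier, W.~Mead, D.~Remenik and M.~Wheeler, Pfaffian transition probability and correlation kernel of TASEP in half-space, arXiv:2512.02286.

\bibitem{H} T.~E.~Harris, Nearest-neighbor Markov interaction processes on multidimensional lattices, \emph{Adv. Math.} \textbf{9} (1972), 66--89.

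\bibitem{J} A.~Jensen, Markoff chains as an aid in the study of Markoff processes, \emph{Skand. Aktuarietidskr.} \textbf{36} (1953), 87--91.

\bibitem{L} P.-S.~Li, Perturbations of continuous-time Markov chains, arXiv:1611.01254.

\bibitem{P} R.~S.~Phillips, Perturbation theory for semi-groups of linear operators, \emph{Trans. Amer. Math. Soc.} \textbf{74} (1953), 199--221.

\bibitem{S} F.~Spitzer, Interaction of Markov processes, \emph{Adv. Math.} \textbf{5} (1970), 246--290.

\bibitem{TW1} C.~A.~Tracy and H.~Widom, The Bose gas and asymmetric simple exclusion process on the half-line, arXiv:1205.4054.

\bibitem{TW2} C.~A.~Tracy and H.~Widom, The asymmetric simple exclusion process with an open boundary, arXiv:1304.0800.

\end{thebibliography}

\end{document}
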